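\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\oa}{\overline a}
\newcommand{\ob}{\overline b}
\newcommand{\oV}{\overline V}

\title{Level-Independent Convergence of\\ Multilevel Spectral Domain Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spectral coarse spaces make Schwarz methods robust with respect to the coefficients of an elliptic problem. For their recursive use on $L+1$ levels, Bastian, Scheichl, Seelinger and Strehlow proved a condition number bound that is exponential in $L$, and observed linear or quadratic growth in experiments. We find the sharp form of their bound and show that exponential growth does occur, even for the Poisson equation. We then remove it by weighting the local eigenproblems with a partition of unity. For an explicit choice of thresholds, the additive preconditioner has condition number at most $20(1+k_0L)$, where $k_0$ is the number of colors, and a $V$-cycle has condition number at most $26$. These bounds hold for any number of levels and any coefficients, and for conforming as well as discontinuous Galerkin methods. With a pointwise partition of unity, no subdomain needs more eigenvectors than the same eigenproblem would select in the full finite element space. For conforming discretizations of scalar diffusion we bound this number independently of the mesh size.
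\end{abstract}

\section{Introduction}

We consider linear systems
\begin{equation}\label{eq:system}
Ax=b
\end{equation}
with a symmetric positive definite matrix $A$ that comes from a discretized elliptic problem on $\Omega\subset\mathbb R^d$. The coefficients of the problem may be anisotropic and may vary over many orders of magnitude.

Two-level Schwarz methods solve \eqref{eq:system} at a rate independent of the coefficients if the coarse space is built from local generalized eigenvalue problems (GEVPs) \cite{GE,EGLW}. The GenEO space \cite{Geneo} is a standard example. Eigenproblems on local harmonic spaces even give an arbitrarily small two-level contraction factor \cite{SMS}. With many subdomains, however, the coarse problem becomes too large to be factorized, and the construction has to be repeated.

Multilevel bounds for standard coarse spaces are available under weighted Poincar\'e inequalities \cite{SVZ}. For general coefficients, Willems \cite{Willems} obtains level independence from a nonlinear AMLI $W$-cycle, and Al Daas et al.\ \cite{AGJT} bound a two-level condition number on each level. The recent algebraic multigrid method of \cite{SAWT} also uses local spectral problems, and its analysis in \cite{KSA} treats two levels. The work closest to ours is that of Bastian, Scheichl, Seelinger and Strehlow \cite{BSSS}. For the fully additive multilevel GenEO operator $\cP$ they prove
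\begin{equation}\label{eq:old}
\kappa_2(\cP)\le C^L\Bigl(1+\frac{b_0C_1}{C-1}\Bigr)(1+k_0L),\qquad C=2(1+a_0b_0C_1).
\end{equation}
The constants are recalled in Section~\ref{sec:sharp}. The base exceeds $2$ however many eigenvectors are used. The experiments in \cite{BSSS} indicate growth like $L$ or $L^2$, and an improvement of \eqref{eq:old} is left as future work. We know of no subexponential bound for an additive method or a $V$-cycle with recursive spectral coarse spaces and general coefficients.

In this paper we prove the following.
\begin{enumerate}
\item Under the hypotheses of \cite{BSSS}, the bound \eqref{eq:old} holds with $C=a_0b_0C_1$, and it is then sharp up to a factor independent of $L$ (Theorem~\ref{thm:sharp}, Proposition~\ref{prop:abstract}). For all three eigenproblems of \cite{BSSS} and every threshold below one, the growth is exponential on a diffusion problem (Proposition~\ref{prop:diffusion}).
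\item For a weighted eigenproblem with threshold $\eta_l$ on level $l$, the factor $C^L$ is replaced by $\Gamma=\prod_l(1+k_0/\eta_l)$. The additive method has $\kappa_2\le6\Gamma(1+k_0L)$ and a $V$-cycle has $\kappa_2\le9\Gamma$ (Theorem~\ref{thm:main}, our main result). The choice $\eta_l=k_0(L-l+1)^2$ gives $\Gamma<3.68$ for all $L$.
\item This does not require large coarse spaces. For scalar diffusion with a pointwise partition of unity, $O(\eta_l^{d/2})$ eigenvectors per subdomain suffice under the conditions of Corollary~\ref{cor:count}. The total dimension of all coarse spaces is then proportional to the number of finest subdomains.
\end{enumerate}
We also prove a linear bound for the third eigenproblem of \cite{BSSS}, unchanged, when the threshold is of order $L$ (Proposition~\ref{prop:third}).

The new ingredient is a coarse interpolation whose energy norm is close to one. It comes from using approximately the same partition of unity to split the energy and to glue the local functions, and from letting the eigenproblem control only the mismatch. Several parts have precedents. Exact splittings of $A$ into local semi-definite matrices are used in \cite{SAWT}. Our right-hand side is a discrete relative of the weighted mass forms in \cite{GE,EGLW}. The local solvers of the $V$-cycle are deflated Neumann solvers, as in \cite{Mandel}. Tolerances that are summable over the levels appear in the sparsified Cholesky method \cite{KLPSS}.

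Section~\ref{sec:method} defines the methods and Section~\ref{sec:theory} contains their analysis. Section~\ref{sec:impl} comments on the implementation. The lower bounds are in Section~\ref{sec:examples}, and Section~\ref{sec:concl} lists what remains open.

\section{Multilevel Spectral Domain Decomposition}\label{sec:method}

\subsection{Subspace Correction}

Let $V_h$ be a finite element space and let $a$ be the symmetric positive definite bilinear form behind \eqref{eq:system}. We write $\|v\|^2=a(v,v)$, and $b(v)=b(v,v)$ for any bilinear form $b$. Orthogonality and adjoints in $V_h$ refer to $a$.

The method uses level spaces $V_0,\dots,V_L\subset V_h$ with $V_L=V_h$, and local spaces $V_{l,i}\subset V_h$ for $1\le l\le L$ and $1\le i\le P_l$. Let $\cP_0$ and $\cP_{l,i}$ be the orthogonal projections onto $V_0$ and $V_{l,i}$. The additive preconditioned operator is
\[
\cP=\cP_0+\sum_{l=1}^L\sum_{i=1}^{P_l}\cP_{l,i},\qquad \kappa_2(\cP)=\lambda_{\max}(\cP)/\lambda_{\min}(\cP).
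\]

\subsection{Hierarchical Domain Decomposition}

We assume that
\begin{equation}\label{eq:cells}
a(u,v)=\sum_{\tau\in\cC}a_\tau(u,v),
\end{equation}
where each \emph{cell} $\tau$ is a union of mesh elements and $a_\tau$ is a symmetric positive semi-definite form on $V_h|_\tau$. For conforming discretizations of diffusion or elasticity the cells are the elements.

On level $l$, the set $\cC$ is covered by subsets $\cC_{l,i}$, $1\le i\le P_l$. The cells in $\cC_{l,i}$ make up the subdomain $\Omega_{l,i}$. We put
\[
J_{l,\tau}=\{i:\tau\in\cC_{l,i}\},\qquad V_h^0(\Omega_{l,i})=\{v\in V_h: v|_\tau=0\text{ for all }\tau\notin\cC_{l,i}\}.
\]
We assume that the subdomains of each level can be colored with $k_0$ colors so that subdomains of equal color share no cell. In particular $|J_{l,\tau}|\le k_0$. In \cite{BSSS} each subdomain is a union of subdomains of the next finer level. This keeps the local problems small, but our upper bounds do not use it.

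\subsection{Spectral Coarse Space Construction}

Suppose that $V_l$ has been constructed. Let $r_{l,i}$ denote restriction to $\Omega_{l,i}$, and let $\oV_{l,i}=r_{l,i}V_l$.

\begin{definition}
A \emph{partition of unity} on level $l$ consists of linear maps $\chi_{l,i}:\oV_{l,i}\to V_h^0(\Omega_{l,i})$ with $\sum_i\chi_{l,i}r_{l,i}v=v$ for all $v\in V_l$.
\end{definition}

We treat two variants.
\begin{itemize}
\item In the \emph{nested} variant, which is that of \cite{BSSS}, $\chi_{l,i}$ maps into $V_l$, and $V_{l,i}=V_l\cap V_h^0(\Omega_{l,i})$.
\item In the \emph{pointwise} variant, $\chi_{l,i}$ is the restriction to $\oV_{l,i}$ of a partition of unity defined on all of $r_{l,i}V_h$, such as nodal multiplication by a cut-off function. Here $V_{l,i}=\chi_{l,i}\oV_{l,i}$, and the level spaces need not be nested.
\end{itemize}
In each subdomain we solve a GEVP
\begin{equation}\label{eq:gevp}
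p\in\oV_{l,i}:\qquad \oa_{l,i}(p,w)=\lambda\,\ob_{l,i}(p,w)\quad\forall w\in\oV_{l,i}
\end{equation}
with positive semi-definite forms. Let $W_{l,i}$ be the span of the eigenvectors with $\lambda<\eta_l$; Lemma~\ref{lem:gevp} makes this precise when the forms have a common kernel. We set
\[
n_{l,i}=\dim W_{l,i},\qquad V_{l-1}=\sum_{i=1}^{P_l}\chi_{l,i}W_{l,i}.
\]

The eigenproblems in \cite{BSSS} combine $\oa^0_{l,i}=\sum_{\tau\in\cC_{l,i}}a_\tau$ with one of
\begin{equation}\label{eq:oldforms}
\ob^1_{l,i}(w)=\|\chi_{l,i}w\|^2,\qquad
\ob^2_{l,i}(w)=\sum_{\tau\in\cC_{l,i},\,|J_{l,\tau}|>1}a_\tau(\chi_{l,i}w),\qquad
\ob^3_{l,i}(w)=\oa^0_{l,i}(w-\chi_{l,i}w).
\end{equation}
For the \emph{weighted} eigenproblem we choose numbers $\theta_{l,i,\tau}>0$, $i\in J_{l,\tau}$, with $\sum_{i\in J_{l,\tau}}\theta_{l,i,\tau}=1$ on every cell, and use
\begin{equation}\label{eq:newforms}
\oa_{l,i}(w)=\sum_{\tau\in\cC_{l,i}}\theta_{l,i,\tau}\,a_\tau(w),\qquad
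\ob_{l,i}(w)=\sum_{\tau\in\cC_{l,i}}a_\tau\bigl(\chi_{l,i}w-\theta_{l,i,\tau}w\bigr).
\end{equation}
To see the meaning of $\ob_{l,i}$, let $\chi_{l,i}$ be multiplication by a smooth function $\theta$ and use the values of $\theta$ as weights. Then $\ob_{l,i}(w)$ approximates the energy of $\nabla(\theta w)-\theta\nabla w=w\nabla\theta$, which contains no derivative of $w$.

\section{Convergence Theory}\label{sec:theory}

\subsection{Standard Subspace Correction Theory}

Sections 3.1--3.3 do not use the cells. They assume only that the local spaces on each level have $k_0$ colors, with spaces of equal color orthogonal. The following lemma is classical; see \cite[Chapter 2]{TW}.

\begin{lemma}\label{lem:standard}
Suppose that every $v\in V_h$ can be written as $v=v_0+\sum_{l,i}v_{l,i}$ with $v_0\in V_0$, $v_{l,i}\in V_{l,i}$ and $\|v_0\|^2+\sum_{l,i}\|v_{l,i}\|^2\le C_0\|v\|^2$. Then the spectrum of $\cP$ lies in $[C_0^{-1},1+k_0L]$.
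\end{lemma}

\subsection{The Sharp Exponential Bound}\label{sec:sharp}

The bound \eqref{eq:old} is proved in \cite{BSSS} for nested spaces $V_{l-1}\subset V_l$ and $V_{l,i}\subset V_l$, under three hypotheses on each level:
\begin{itemize}
\item[(H1)] $\|\sum_iv_{l,i}\|^2\le a_0\sum_i\|v_{l,i}\|^2$ for all $v_{l,i}\in V_{l,i}$.
\item[(H2)] $\sum_i\oa_{l,i}(r_{l,i}v)\le b_0\|v\|^2$ for all $v\in V_l$.
\item[(H3)] Each $v\in V_l$ is a sum $v_{l-1}+\sum_iv_{l,i}$ with $v_{l-1}\in V_{l-1}$, $v_{l,i}\in V_{l,i}$ and $\|v_{l,i}\|^2\le C_1\oa_{l,i}(r_{l,i}v)$.
\end{itemize}
Let $\cQ_l$ be the orthogonal projection onto $V_l$. The next proof adapts the argument showing that a projection and its complement have equal norms \cite{XZ}.

\begin{theorem}\label{thm:sharp}
Let the spaces be nested and let (H1)--(H3) hold with $q=a_0b_0C_1>1$. Then
\[
\kappa_2(\cP)\le q^L\Bigl(1+\frac{b_0C_1}{q-1}\Bigr)(1+k_0L).
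\]
\end{theorem}

\begin{proof}
Given $v_l\in V_l$, put $x=\cQ_{l-1}v_l$ and $y=v_l-x$. Apply (H3) to $y$, which gives $y=z+\sum_iv_{l,i}$ with $z\in V_{l-1}$. By (H2), $\sum_i\|v_{l,i}\|^2\le b_0C_1\|y\|^2$. Since $y\perp z$, (H1) yields
\[
\|y\|^2+\|z\|^2=\Bigl\|\sum_iv_{l,i}\Bigr\|^2\le q\|y\|^2 .
\]
Hence $v_{l-1}=x+z=v_l-\sum_iv_{l,i}$ satisfies $\|v_{l-1}\|\le\|x\|+\sqrt{q-1}\,\|y\|\le\sqrt q\,\|v_l\|$. Starting from $v_L=v$, we obtain a decomposition with $C_0=q^L+b_0C_1\sum_{l=1}^Lq^{L-l}$. Now apply Lemma~\ref{lem:standard}.
\end{proof}

By Proposition~\ref{prop:abstract}, no smaller base follows from (H1)--(H3). To go further we need a different hypothesis.

\subsection{Abstract Schwarz Theory for Almost Orthogonal Splittings}

From here on the spaces need not be nested.

\begin{definition}[Almost orthogonal splitting]\label{def:ao}
Level $l$ has an \emph{$\eps_l$-orthogonal splitting} if there are a finite-dimensional Hilbert space $Y_l=\bigoplus_iY_{l,i}$, an orthogonal sum with norm $|\cdot|$, and linear maps $S_l:Y_l\to V_h$ and $R_l:V_l\to Y_l$ with the following properties. We have $S_lY_{l,i}\subset V_{l,i}$. For all $v\in V_l$ and $y\in Y_l$, we have $v-S_lR_lv\in V_{l-1}$, $|R_lv|\le\|v\|$ and
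\begin{align}
\|S_ly\|&\le(1+\eps_l)|y|,\label{eq:A1}\\
|S_l^*v-R_lv|&\le\eps_l\|v\|,\label{eq:A2}\\
\|v-S_lR_lv\|&\le\bigl(\|v\|^2-|R_lv|^2\bigr)^{1/2}+\eps_l|R_lv|.\label{eq:A3}
\end{align}
\end{definition}

In this subsection every level is assumed to have such a splitting, and
\[
\Gamma=\prod_{l=1}^L(1+\eps_l^2).
\]
For $v\in V_h$ we define $v_L=v$ and $v_{l-1}=v_l-S_lR_lv_l$. We let $v_{l,i}$ be the image under $S_l$ of the $i$th component of $R_lv_l$. Then $v=v_0+\sum_{l,i}v_{l,i}$.

\begin{lemma}[Multilevel stability]\label{lem:stab}
This decomposition satisfies
\[
\sum_{l=1}^L\eps_l^2\|v_l\|^2\le(\Gamma-1)\|v\|^2,\qquad
\|v_0\|^2+\sum_{l,i}\|v_{l,i}\|^2\le(6\Gamma-3)\|v\|^2 .
\]
\end{lemma}

\begin{proof}
Fix $l$. Write $\eps=\eps_l$, $\beta=|R_lv_l|$ and $\alpha=(\|v_l\|^2-\beta^2)^{1/2}$. By \eqref{eq:A3},
\[
\|v_{l-1}\|^2\le(\alpha+\eps\beta)^2\le(1+\eps^2)\|v_l\|^2 .
\]
Thus $\|v_l\|^2\le\Gamma_l\|v\|^2$ with $\Gamma_l=\prod_{m>l}(1+\eps_m^2)$. The first claim follows because $\eps_l^2\Gamma_l=\Gamma_{l-1}-\Gamma_l$.

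Applying \eqref{eq:A1} to each component gives $\sum_i\|v_{l,i}\|^2\le(1+\eps)^2\beta^2\le3(\frac12+\eps^2)\beta^2$. Therefore
\[
\|v_{l-1}\|^2+\tfrac13\sum_i\|v_{l,i}\|^2\le(\alpha+\eps\beta)^2+(\tfrac12+\eps^2)\beta^2
=(1+2\eps^2)\|v_l\|^2-\tfrac12(2\eps\alpha-\beta)^2 .
\]
Summing over $l$ and using the first claim, we get $\|v_0\|^2+\frac13\sum_{l,i}\|v_{l,i}\|^2\le(2\Gamma-1)\|v\|^2$.
\end{proof}

The splitting also defines a $V$-cycle, which is additive within each level and multiplicative across levels. Put
\begin{equation}\label{eq:vcycle}
\omega_l=(1+\eps_l)^2,\qquad T_l=\omega_l^{-1}S_lS_l^*,\qquad \cE=(\cI-\cP_0)(\cI-T_1)\cdots(\cI-T_L).
\end{equation}
The symmetric cycle has the error propagation operator $\cE^*\cE$. The corresponding preconditioned operator is $\cP_V=\cI-\cE^*\cE$. The proof below combines Lemma~\ref{lem:stab} with the usual telescoping estimate for product methods \cite{BPWX}.

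\begin{theorem}\label{thm:abstract}
If every level has an $\eps_l$-orthogonal splitting, then
\[
\kappa_2(\cP)\le(6\Gamma-3)(1+k_0L),\qquad \|\cE\|^2\le1-\frac1{9\Gamma-8},\qquad\kappa_2(\cP_V)\le9\Gamma-8 .
\]
\end{theorem}

\begin{proof}
The first bound follows from Lemmas~\ref{lem:standard} and~\ref{lem:stab}. The third follows from the second.

For the second, let $v\in V_h$ and put $\xi_l=R_lv_l-\omega_l^{-1}S_l^*v_l$. Then $(\cI-T_l)v_l=v_{l-1}+S_l\xi_l$. By \eqref{eq:A2},
\[
\omega_l|\xi_l|\le(\omega_l-1)|R_lv_l|+|R_lv_l-S_l^*v_l|\le\eps_l(3+\eps_l)\|v_l\| .
\]
Hence $\omega_l|\xi_l|^2\le9\eps_l^2\|v_l\|^2$, and Lemma~\ref{lem:stab} gives $\sum_l\omega_l|\xi_l|^2\le9(\Gamma-1)\|v\|^2$.

Given $z\in V_h$, set $z_1=(\cI-\cP_0)z$ and $z_{l+1}=(\cI-T_l)z_l$, so that $z_{L+1}=\cE^*z$. By \eqref{eq:A1} we have $0\le T_l\le\cI$, and so
\[
\omega_l^{-1}|S_l^*z_l|^2=a(T_lz_l,z_l)\le\|z_l\|^2-\|z_{l+1}\|^2 .
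\]
Moreover $a(z_{l+1},v_l)=a(z_l,v_{l-1})+\langle S_l^*z_l,\xi_l\rangle$ and $a(z_1,v_0)=0$. Summation and the Cauchy--Schwarz inequality yield
\[
a(\cE^*z,v)=\sum_{l=1}^L\langle S_l^*z_l,\xi_l\rangle\le\bigl(\|z\|^2-\|\cE^*z\|^2\bigr)^{1/2}\,3(\Gamma-1)^{1/2}\|v\| .
\]
Taking $v=\cE^*z$, we obtain $(9\Gamma-8)\|\cE^*z\|^2\le9(\Gamma-1)\|z\|^2$.
\end{proof}

\subsection{Generalized Eigenproblems}

\begin{lemma}\label{lem:gevp}
Let $\oa$ and $\ob$ be symmetric positive semi-definite forms on a finite-dimensional space $\oV$, and let $\eta>0$. There is a basis of $\oV$ that is orthogonal for both forms. Let $W$ be spanned by the basis vectors $p$ with $\oa(p)<\eta\,\ob(p)$, let $N$ be spanned by those with $\oa(p)=\ob(p)=0$, and let $Y$ be spanned by the others. Then:
\begin{enumerate}
\item[(i)] $\oa$ is definite on $Y$, and $\ob(y)\le\eta^{-1}\oa(y)$ for all $y\in Y$.
\item[(ii)] $\dim W$ is the largest dimension of a subspace on which $\oa-\eta\ob$ is negative definite.
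\end{enumerate}
\end{lemma}

\begin{proof}
On a complement of $\ker\oa\cap\ker\ob$ the form $\oa+\ob$ is definite, and we diagonalize $\oa$ with respect to it. We then add a basis of $\ker\oa\cap\ker\ob$. Statement (i) holds for each basis vector of $Y$, and hence on $Y$ by orthogonality. Statement (ii) is Sylvester's law of inertia.
\end{proof}

Applied to \eqref{eq:gevp}, the lemma gives $\oV_{l,i}=W_{l,i}\oplus N_{l,i}\oplus Y_{l,i}$.

\begin{lemma}\label{lem:weighted}
In both variants, the forms \eqref{eq:newforms} give an $\eps_l$-orthogonal splitting with $\eps_l^2=k_0/\eta_l$.
\end{lemma}

\begin{proof}
We omit the index $l$ where no confusion can arise. On $\prod_i\oV_i$ we use the semi-inner product $\langle w,w'\rangle=\sum_i\oa_i(w_i,w_i')$, with semi-norm $|\cdot|$. By Lemma~\ref{lem:gevp} it is an inner product on $Y=\prod_iY_i$. For $v\in V_l$ let $rv=(r_iv)_i$, and let $Rv$ be the component of $rv$ in $Y$. For $y\in Y$ let $Sy=\sum_i\chi_iy_i$. Clearly $SY_i\subset V_{l,i}$.

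If $p\in N_i$, then $a_\tau(p)=0$ for all $\tau\in\cC_i$, because the weights are positive. Then $\|\chi_ip\|^2=\ob_i(p)=0$. Hence
\[
v-SRv=\sum_i\chi_i\bigl(r_iv-(Rv)_i\bigr)\in V_{l-1}.
\]
The weights sum to one on each cell, so $|rv|=\|v\|$. By orthogonality,
\begin{equation}\label{eq:pyth}
\|v\|^2=|rv-Rv|^2+|Rv|^2 .
\end{equation}

Extend $a$ and $\|\cdot\|$ by \eqref{eq:cells} to families $(f_\tau)_{\tau\in\cC}$ of unrelated functions $f_\tau\in V_h|_\tau$. For $w\in\prod_i\oV_i$ define two such families by
\[
(Mw)_\tau=\sum_{i\in J_\tau}\theta_{i,\tau}\,w_i|_\tau,\qquad
(Dw)_\tau=\sum_{i\in J_\tau}\bigl(\chi_iw_i-\theta_{i,\tau}w_i\bigr)\big|_\tau .
\]
Directly from the definitions,
\[
Sy=My+Dy,\qquad Mrv=v,\qquad a(v,Mw)=\langle rv,w\rangle .
\]
Convexity of each quadratic form $a_\tau$ gives $\|Mw\|\le|w|$. For $y\in Y$, the bound $|J_\tau|\le k_0$ and Lemma~\ref{lem:gevp}(i) give
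\[
\|Dy\|^2\le k_0\sum_i\ob_i(y_i)\le\eps^2|y|^2 .
\]
These two estimates prove \eqref{eq:A1}. Since $\langle rv,y\rangle=\langle Rv,y\rangle$, we have
\[
\langle S^*v-Rv,y\rangle=a(v,Dy)\le\eps\|v\|\,|y|,
\]
which is \eqref{eq:A2}. Finally $v-SRv=M(rv-Rv)-DRv$, and \eqref{eq:A3} follows from \eqref{eq:pyth}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:cells} and a coloring with $k_0$ colors. Construct the spaces from the weighted eigenproblem \eqref{eq:newforms}, in either variant, with any partition of unity, any weights and any thresholds $\eta_l>0$. Then
\[
\kappa_2(\cP)\le(6\Gamma-3)(1+k_0L),\qquad\kappa_2(\cP_V)\le9\Gamma-8,\qquad\Gamma=\prod_{l=1}^L\Bigl(1+\frac{k_0}{\eta_l}\Bigr).
\]
In particular, for $\eta_l=k_0(L-l+1)^2$,
\[
\kappa_2(\cP)\le20(1+k_0L),\qquad\kappa_2(\cP_V)\le26 .
\]
In the pointwise variant, $n_{l,i}$ is at most the number of eigenvalues below $\eta_l$ of the same forms on the full space $r_{l,i}V_h$.
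\end{theorem}

\begin{proof}
Combine Lemma~\ref{lem:weighted} and Theorem~\ref{thm:abstract}, and note that $\prod_{j\ge1}(1+j^{-2})=\sinh(\pi)/\pi<3.68$. The last claim follows from Lemma~\ref{lem:gevp}(ii), since $\oV_{l,i}\subset r_{l,i}V_h$.
\end{proof}

The single threshold $\eta=k_0L$ is another possible choice and gives $\Gamma\le e$. With a threshold of order $L$, one of the original eigenproblems also yields a linear bound.

\begin{proposition}\label{prop:third}
For the nested variant with the forms $\oa^0_{l,i}$ and $\ob^3_{l,i}$ and a threshold $\eta\ge16k_0^2L$, we have $\kappa_2(\cP)\le7k_0(1+k_0L)$.
\end{proposition}

\begin{proof}
Fix $l$ and $u\in V_l$. Write $|\cdot|_i$ for the semi-norm of $\oa^0_{l,i}$, and put $t=\eta^{-1/2}\le\frac14$. Let $y_i$ be the component of $r_{l,i}u$ in $Y_{l,i}$. Again $\chi_{l,i}N_{l,i}=\{0\}$, so $u-\sum_i\chi_{l,i}y_i\in V_{l-1}$. By Lemma~\ref{lem:gevp}, $|y_i-\chi_{l,i}y_i|_i\le t|y_i|_i$, and hence $\|\chi_{l,i}y_i\|\le\frac54|y_i|_i$. It follows that
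\[
|y_i|_i^2=a(u,\chi_{l,i}y_i)+\oa^0_{l,i}(r_{l,i}u,\,y_i-\chi_{l,i}y_i)\le\bigl(\tfrac54\|\cP_{l,i}u\|+t|r_{l,i}u|_i\bigr)|y_i|_i .
\]
Using $|J_{l,\tau}|\le k_0$ twice, we obtain
\[
\|u-\cQ_{l-1}u\|^2\le\tfrac{25}{16}k_0\sum_i|y_i|_i^2\le5k_0\sum_i\|\cP_{l,i}u\|^2+\frac{\|u\|^2}{5L}.
\]
Take $u=\cQ_lv$, note that $\cP_{l,i}\cQ_l=\cP_{l,i}$, and sum over $l$. This gives $\frac45\|v\|^2\le5k_0\,a(\cP v,v)$. Also $\lambda_{\max}(\cP)\le1+k_0L$.
\end{proof}

Such a threshold for $\ob^3_{l,i}$ may select most of the unknowns in the overlap. We show next that this does not happen for the weighted eigenproblem.

\subsection{Application to Continuous Galerkin}

Let $a_\tau(u,v)=\int_\tau K\nabla u\cdot\nabla v\,dx$, where $K$ is bounded, symmetric and uniformly positive definite. Let $V_h$ be a Lagrange space of fixed degree on a shape regular mesh, with nodal interpolation $I_h$. Write $\Lambda_\tau$ for the supremum of $\lambda_{\max}(K)$ on $\tau$. The inverse inequality and the equivalence of norms on the reference element give, for continuous $g$,
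\begin{equation}\label{eq:inverse}
a_\tau\bigl(I_h(gw)\bigr)\le C_I\Lambda_\tau h_\tau^{-2}\max_{\overline\tau}|g|^2\,\|w\|_{L^2(\tau)}^2\qquad\forall w\in V_h .
\end{equation}

Let $\varphi_{l,i}\ge0$ be functions with Lipschitz constant $1/\delta_l$ and $\sum_i\varphi_{l,i}^2=1$, such that $\varphi_{l,i}$ vanishes on the elements outside $\cC_{l,i}$. They can be obtained by normalizing a standard partition of unity, and $\delta_l$ is then comparable to the width of the overlap. Let $\eta_l\ge1$, fix a point $x_\tau$ in each element, and use the pointwise variant with
\begin{equation}\label{eq:choice}
\chi_{l,i}w=I_h(\varphi_{l,i}^2w),\qquad
\theta_{l,i,\tau}=(1-s)\,\varphi_{l,i}(x_\tau)^2+\frac{s}{|J_{l,\tau}|},\qquad s=\frac1{4\eta_l}.
\end{equation}

As in \cite{GE}, we count eigenvalues by means of local Poincar\'e inequalities. The \emph{overlap zone} of $\Omega_{l,i}$ consists of the elements $\tau\in\cC_{l,i}$ with $|J_{l,\tau}|>1$.

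\begin{theorem}\label{thm:count}
There is a constant $c_*\in(0,\frac12]$, depending only on $C_I$ and $k_0$, with the following property. Let the overlap zone of $\Omega_{l,i}$ be covered by $n$ disjoint sets $G\subset\cC_{l,i}$ of elements, each of diameter at most $\ell$. Suppose that each of them satisfies, with some $C_P\ge1$,
\begin{equation}\label{eq:poincare}
\min_{c\in\mathbb R}\sum_{\tau\in G}\Lambda_\tau\|w-c\|^2_{L^2(\tau)}\le C_P\ell^2\sum_{\tau\in G}a_\tau(w)\qquad\forall w\in V_h .
\end{equation}
If $\ell\le c_*\delta_l(C_P\eta_l)^{-1/2}$, then $n_{l,i}\le n$.
\end{theorem}

\begin{proof}
Omit $l$ and $i$, and put $\varphi_\tau=\varphi(x_\tau)$. From $c_*\le\frac12$ and \eqref{eq:choice} we have
\[
\ell^2\le s\delta^2,\qquad\varphi_\tau^2\le2\theta_\tau,\qquad s\le k_0\theta_\tau,\qquad\theta_\tau\le\varphi_\tau^2+s .
\]
Outside the overlap zone $\varphi=\theta_\tau=1$, so these elements contribute nothing to $\ob$. On an element $\tau\in G$ we write
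\[
\chi w-\theta_\tau w=I_h\bigl((\varphi^2-\varphi_\tau^2)w\bigr)+(\varphi_\tau^2-\theta_\tau)w .
\]
Since $h_\tau\le\ell$, the two factors satisfy
\begin{align*}
\max_{\overline\tau}|\varphi^2-\varphi_\tau^2|^2&\le h_\tau^2\delta^{-2}(2\varphi_\tau+\sqrt s)^2\le18k_0\theta_\tau h_\tau^2\delta^{-2},\\
(\varphi_\tau^2-\theta_\tau)^2&=s^2\bigl(\varphi_\tau^2-|J_\tau|^{-1}\bigr)^2\le s^2\bigl(\varphi_\tau^2+|J_\tau|^{-1}\bigr)\le s\theta_\tau .
\end{align*}
With \eqref{eq:inverse} this gives
\begin{equation}\label{eq:bbound}
\ob(w)\le36k_0C_I\delta^{-2}\sum_G\sum_{\tau\in G}\theta_\tau\Lambda_\tau\|w\|_{L^2(\tau)}^2+2s\,\oa(w).
\end{equation}
The weights are comparable within each $G$. Indeed, for $\tau,\tau'\in G$,
\[
\theta_\tau\le\varphi_\tau^2+s\le2\varphi_{\tau'}^2+3s\le7k_0\theta_{\tau'} .
\]
Now suppose that $\sum_{\tau\in G}\Lambda_\tau\int_\tau w\,dx=0$ for every $G$. Then the minimum in \eqref{eq:poincare} is attained at $c=0$, and \eqref{eq:bbound} yields
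\[
\ob(w)\le\Bigl(252k_0^2C_IC_P\frac{\ell^2}{\delta^2}+\frac1{2\eta}\Bigr)\oa(w)\le\eta^{-1}\oa(w),
\]
provided that $c_*^2\le(504k_0^2C_I)^{-1}$. Thus $\oa-\eta\ob$ is nonnegative on a subspace of codimension at most $n$, and Lemma~\ref{lem:gevp}(ii) applies.
\end{proof}

\begin{corollary}\label{cor:count}
On a uniform Cartesian mesh, let the overlap zone of $\Omega_{l,i}$ be covered by $m$ nonoverlapping boxes made of elements of $\cC_{l,i}$. Let their diameters be at most $H_l$, where $H_l\ge\delta_l$. Suppose that $\sup\lambda_{\max}(K)\le\Xi\inf\lambda_{\min}(K)$ on each box. Then
\[
n_{l,i}\le C\,m\,(\Xi\eta_l)^{d/2}(H_l/\delta_l)^d ,
\]
where $C$ depends only on $d$, $k_0$ and the polynomial degree.
\end{corollary}

\begin{proof}
Let $\ell=c_*\delta_l(\Xi\eta_l)^{-1/2}$, and let $h$ be the element diameter. If $\ell\ge h$, cut each box along mesh lines into at most $C(H_l/\ell)^d$ boxes of diameter at most $\ell$. The Poincar\'e inequality on a box gives \eqref{eq:poincare} with $C_P=\Xi$, and Theorem~\ref{thm:count} applies. If $\ell<h$, then $n_{l,i}$ is at most the rank of $\ob_{l,i}$. This rank is at most the number of nodes in the boxes, which is at most $Cm(H_l/h)^d\le Cm(H_l/\ell)^d$.
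\end{proof}

The bound does not depend on $h$, on the jumps of $K$ between the boxes, or on $K$ outside them. Suppose that $m$, $\Xi$ and $H_l/\delta_l$ are bounded uniformly, that $P_{l-1}\le P_l/2$, and that $\eta_l=k_0(L-l+1)^2$. Then $n_{l,i}\le C(L-l+1)^d$, and
\[
\sum_{l=0}^{L-1}\dim V_l\le CP_L\sum_{j\ge1}j^d\,2^{1-j}\le C'P_L .
\]
These assumptions concern only the size of the coarse spaces. The condition number bounds hold without them.

\subsection{Application to Discontinuous Galerkin}

For the weighted interior penalty method \cite{ESZ} we only have to produce a splitting \eqref{eq:cells}. Let $K$ be constant on each element. The bilinear form is the sum of the element forms $a_\tau$ and of the face forms
\[
a_\gamma(v)=\sigma_\gamma\|[v]\|_{L^2(\gamma)}^2-2\bigl(\{K\nabla v\}_\omega\cdot\nu_\gamma,[v]\bigr)_{L^2(\gamma)}
\]
over the interior and Dirichlet faces. Let $m_F$ be the maximal number of faces of an element. By the trace estimate in the proof of \cite[Lemma 3.1]{ESZ}, which is also stated in \cite{BSSS}, there are numbers $\sigma_\gamma^*$ such that
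\[
2\bigl|\bigl(\{K\nabla v\}_\omega\cdot\nu_\gamma,[v]\bigr)_{L^2(\gamma)}\bigr|\le m_F^{-1}\sum_{\tau\text{ adjacent to }\gamma}a_\tau(v)+\sigma_\gamma^*\|[v]\|_{L^2(\gamma)}^2 .
\]
Assume the usual penalty condition $\sigma_\gamma>\sigma_\gamma^*$. Then the forms
\[
a_\gamma+m_F^{-1}\sum_{\tau\text{ adjacent to }\gamma}a_\tau\qquad\text{and}\qquad(1-m_\tau/m_F)\,a_\tau
\]
are positive semi-definite and add up to $a$. Here $m_\tau$ counts the interior and Dirichlet faces of $\tau$. We take as cells the elements and the unions of the elements adjacent to a face. If for each element some $\cC_{l,i}$ contains all cells that include it, then multiplication by suitable elementwise constants is a partition of unity for $V_h$. Theorem~\ref{thm:main} applies with the same constants.

\section{Implementation}\label{sec:impl}

The weighted GEVP is posed on $\oV_{l,i}$, as in \cite{BSSS}. For $l<L$ this space is spanned by the restrictions of those basis functions of $V_l$ that meet $\Omega_{l,i}$. Its dimension is at most the sum of $n_{l+1,k}$ over the subdomains $\Omega_{l+1,k}$ that meet $\Omega_{l,i}$.

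Only the selected eigenvectors have to be computed. In the $V$-cycle, the $i$th component $y_i$ of $S_l^*v$ solves
\[
\oa_{l,i}(y_i,z)=a(v,\chi_{l,i}z)\qquad\forall z\in Y_{l,i}.
\]
Up to $N_{l,i}$, which $\chi_{l,i}$ annihilates, $Y_{l,i}$ is the $\ob_{l,i}$-orthogonal complement of $W_{l,i}$. So this is a weighted Neumann problem with $n_{l,i}$ linear constraints.

In the nested variant, level $l$ is handled through coefficient vectors for $V_l$. In the pointwise variant, the basis functions are stored on the fine mesh. At most $k_0\max_kn_{l+1,k}$ basis functions of $V_l$ are nonzero on a given cell. Under the assumptions stated after Corollary~\ref{cor:count}, the transfers and residuals in one application therefore cost $O(L^{d+1}\dim V_h)$ operations.

\section{Lower Bounds}\label{sec:examples}

\subsection{Sharpness of the Abstract Theorems}

\begin{proposition}\label{prop:abstract}
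Let $L,k_0\in\mathbb N$ and $\eps_1,\dots,\eps_L\ge0$. There are nested spaces with $k_0$ colors and $\eps_l$-orthogonal splittings for which
\[
\kappa_2(\cP)\ge\Gamma(1+k_0L),\qquad\|\cE\|^2\ge1-1/\Gamma .
\]
If $a_0=k_0$, $q=a_0b_0C_1>1$ and $\eps_l^2=q-1$ for all $l$, then these spaces satisfy (H1)--(H3), and $\kappa_2(\cP)\ge q^L(1+k_0L)$.
\end{proposition}

\begin{proof}
Let $e_*,e_0,\dots,e_L$ be an orthonormal basis of $V_h$, and let $V_l=\spn\{e_*,e_0,\dots,e_l\}$. Define $g_0=e_0$ and
\[
g_l=g_{l-1}+\eps_l\|g_{l-1}\|e_l,\qquad s_l=e_l-\eps_l\frac{g_{l-1}}{\|g_{l-1}\|}.
\]
Then $\|g_L\|^2=\Gamma$, and $a(g_L,s_l)=a(g_l,s_l)=0$. Take $P_l=k_0$ and $V_{l,i}=\spn\{e_*,s_l\}$ for all $i$. Then $\cP e_*=(1+k_0L)e_*$ and $a(\cP g_L,g_L)=\|e_0\|^2=1$. This gives the bound on $\kappa_2(\cP)$.

Let $Y_{l,i}=\mathbb R$ and
\[
S_ly=k_0^{-1/2}\Bigl(\sum_iy_i\Bigr)s_l,\qquad R_lv=k_0^{-1/2}a(v,e_l)\,(1,\dots,1).
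\]
Then $|R_lv|=|a(v,e_l)|$. For $v\in V_l$ we have $v-S_lR_lv=\cQ_{l-1}v+a(v,e_l)(e_l-s_l)\in V_{l-1}$. The inequalities \eqref{eq:A1}--\eqref{eq:A3} follow from $\|s_l-e_l\|=\eps_l$. Since $S_l^*g_L=0$, we get $\cE g_L=g_L-e_0$, whose squared norm is $\Gamma-1$.

For the last claim, take $r_{l,i}=\cI$, $\oa_{l,i}=(b_0/k_0)\,a$ and $v_{l,i}=a(v,e_l)s_l/k_0$. Then (H1) and (H2) are immediate. Finally $\|v_{l,i}\|^2\le q\|v\|^2/k_0^2=C_1\oa_{l,i}(v)$, which is (H3).
\end{proof}

Thus Theorem~\ref{thm:abstract} is sharp up to factors $6$ and $9$, and Theorem~\ref{thm:sharp} up to the factor $1+b_0C_1/(q-1)$.

\subsection{A Diffusion Problem}

We now show that the method of \cite{BSSS} itself can deteriorate exponentially. In the example it reduces to plain aggregation, whose poor multilevel behavior is well known \cite{Braess}.

Consider $-(Ku')'=f$ on $(0,1)$ with homogeneous Dirichlet conditions. Use linear elements on a uniform mesh with nodes $x_0,\dots,x_{m-1}$, where $m=2^{L+1}$. Let $K$ be constant on each element. Put $\rho_k=h/K|_{(x_{k-1},x_k)}$ for $0<k<m$, and $\rho_0=\rho_m=0$.

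On level $l$, divide the nodes into $P_l=2^l$ consecutive blocks of $m_l=2^{L+1-l}$ nodes. The blocks of level $L+1$ are single nodes. The subdomain $\Omega_{l,i}$ consists of the elements that touch the $i$th block. The map $\chi_{l,i}$ keeps the nodal values in this block and sets all others to zero. The decomposition is hierarchical, neighboring subdomains share one element, and $k_0=2$.

\begin{proposition}\label{prop:diffusion}
Apply the nested method with $\oa^0_{l,i}$, $\ob^\alpha_{l,i}$ and a fixed threshold $\eta$ to this problem.
\begin{enumerate}
\item[(a)] If $K\equiv1$ and $\eta\le\frac12$, then $\kappa_2(\cP)\ge(2^L-1)/(2L)$ for $\alpha=1,2,3$.
\item[(b)] Let $t=1/\eta-1$ with $0<\eta<1$ if $\alpha\in\{1,3\}$, and let $t=1/\eta$ with any $\eta>0$ if $\alpha=2$. Then there is a coefficient $K$ for which $\kappa_2(\cP)\ge\bigl((1+2t)^L-1\bigr)/(4L)$.
\end{enumerate}
\end{proposition}

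\begin{proof}
Define $t$ as in (b). For the subdomain $\Omega_{l,i}$ write $\rho_-=\rho_{(i-1)m_l}$, $\rho_\circ=\rho_{(i-1/2)m_l}$ and $\rho_+=\rho_{im_l}$. Assume for now that
\begin{equation}\label{eq:resist}
\rho_\circ\le t(\rho_-+\rho_+)\qquad\text{in every subdomain.}
\end{equation}
We claim that $V_l$ consists of the functions in $V_h$ that are constant on each block of level $l+1$. This is true for $l=L$. Suppose it is true for $l$. Then $\chi_{l,i}$ maps into $V_l$. On an interior subdomain, a function in $V_l$ is described by its values $c_0,\dots,c_3$ on four consecutive blocks of level $l+1$, and
\begin{gather*}
\oa^0=\frac{(c_1-c_0)^2}{\rho_-}+\frac{(c_2-c_1)^2}{\rho_\circ}+\frac{(c_3-c_2)^2}{\rho_+},\\
\ob^2=\frac{c_1^2}{\rho_-}+\frac{c_2^2}{\rho_+},\qquad
\ob^1=\ob^2+\frac{(c_2-c_1)^2}{\rho_\circ},\qquad
\ob^3=\frac{c_0^2}{\rho_-}+\frac{c_3^2}{\rho_+}.
\end{gather*}
Each $\ob^\alpha$ has rank two, and the constants have eigenvalue zero. The other finite eigenvalue is the minimum of $\oa^0/\ob^\alpha$ over the vectors that are $\ob^\alpha$-orthogonal to the constants. For such vectors, $\ob^2=(c_2-c_1)^2/(\rho_-+\rho_+)$ if $\alpha\in\{1,2\}$, and $\ob^3=(c_3-c_0)^2/(\rho_-+\rho_+)$ if $\alpha=3$. Minimizing $\oa^0$ over the two remaining values gives
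\[
\lambda=\frac{\rho_-+\rho_+}{\rho_-+\rho_\circ+\rho_+}\quad(\alpha=1,3),\qquad
\lambda=\frac{\rho_-+\rho_+}{\rho_\circ}\quad(\alpha=2).
\]
In the first subdomain $c_0=c_1=0$ and the terms with $\rho_-$ are absent. The last subdomain is analogous. In these two subdomains $\ob^\alpha$ has rank one, and the only finite eigenvalue is given by the same formulas. By \eqref{eq:resist}, $\lambda\ge\eta$ in all cases. So only the constants on interior subdomains are selected, which proves the claim for $l-1$. In particular $V_0=\{0\}$.

Let $g\in V_h$ satisfy $a(g,v)=v(x_{m/2})$ for all $v\in V_h$. Put $\rho_*=\rho_{m/2}$ and $\varrho=\sum_k\rho_k$. Both coefficients chosen below satisfy $\rho_k=\rho_{m-k}$. The sums of the $\rho_k$ to the left and to the right of $x_{m/2}$ are then $(\varrho\pm\rho_*)/2$, so that
\[
\|g\|^2=g(x_{m/2})=\frac{\varrho^2-\rho_*^2}{4\varrho}\ge\frac{\varrho-\rho_*}4 .
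\]
On each level, only the local space whose block contains $x_{m/2}$ fails to be orthogonal to $g$. Its functions vanish at $x_{m/2-1}$, so they satisfy $v(x_{m/2})^2\le\rho_*\|v\|^2$. Hence $a(\cP g,g)\le L\rho_*$. Since $\lambda_{\max}(\cP)\ge1$,
\[
\kappa_2(\cP)\ge\frac{\varrho/\rho_*-1}{4L}.
\]

In case (a) we have $t\ge1$, so \eqref{eq:resist} holds, and $\varrho/\rho_*=2^{L+1}-1$. In case (b), put $\rho_*=1$ and define the other $\rho_k$ by equality in \eqref{eq:resist}, successively for $l=1,\dots,L$. Each step multiplies the sum of the values defined so far by $1+2t$. Thus $\varrho=(1+2t)^L$.
\end{proof}

The example carries over to $(0,1)^d$, with tensor product elements, slabs as subdomains and Neumann conditions on the other faces. Averaging over cross sections is symmetric for all the forms and commutes with $\chi_{l,i}$. Every space therefore splits orthogonally, and the part that depends only on the first coordinate is the one computed above.

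Part (a) covers all thresholds used in the experiments of \cite{BSSS}, although the coarsening here is less aggressive. For $\alpha=1$, the constants in \cite{BSSS} are $a_0=b_0=2$ and $C_1=1/\eta$. The worst-case base therefore lies between $2/\eta-1$ and $4/\eta$. Thresholds $\eta>1$ are no remedy for $\alpha=1$: by Lemma~\ref{lem:gevp}(ii), they select at least one eigenvector for each unknown on which $\chi_{l,i}$ acts as the identity.

\section{Conclusions}\label{sec:concl}

The exponential factor in \eqref{eq:old} reflects the behavior of the method, and under the hypotheses of \cite{BSSS} its optimal base is $a_0b_0C_1$. With weighted eigenproblems and thresholds whose reciprocals are summable, the factor is bounded. The additive method then has condition number $O(L)$, and the $V$-cycle converges uniformly in the number of levels, the mesh size and the coefficients.

Some questions remain open. The mesh-independent bound on the number of eigenvectors is proved only for the pointwise variant, whose transfers carry a factor polynomial in $L$. A corresponding bound for the nested variant would remove this overhead. Proposition~\ref{prop:abstract} shows that our abstract hypotheses require $\sum_l\eps_l^2$ to be bounded, and that they cannot remove the factor $L$ for $\cP$. It does not exclude that a different construction is uniform with a fixed threshold, or with a fully additive preconditioner. Finally, we report no numerical experiments, and the thresholds that are best in practice remain to be found.

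\end{document}
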